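\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,enumitem,tikz}

\renewcommand{\L}{{\normalfont\textsf{L}}}
\newcommand{\SEG}{\ensuremath{\operatorname{SEG}}}
\newcommand{\VPG}{\ensuremath{\operatorname{VPG}}}

\begin{document}

\title{Short Proofs for Intersection Representations with L-Shapes and Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \L{} consists of two segments that leave a common corner upwards and to the
right. Intersection graphs of such shapes are called $\{\L\}$-graphs, and those of
axis-parallel paths with at most $k$ bends are called $B_k$-\VPG-graphs. Felsner,
Knauer, Mertzios and Ueckerdt proved that planar $3$-trees are $\{\L\}$-graphs and
that complements of planar graphs are $B_{17}$-\VPG-graphs. We give simpler proofs
of both theorems. The first is a recursion into three rectangles. The second
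defines the paths by one formula, makes them monotone, and lowers the number of
bends from $17$ to $13$. For completeness we add short proofs of their remaining
theorems, on line graphs and on full subdivisions.
\end{abstract}

\section{Introduction and Motivation}
\label{sec:introduction}

An \textbf{intersection representation} of a graph assigns a subset of the plane
to each vertex, so that the edges are exactly the pairs whose sets meet. For
straight-line segments this defines the class \SEG. We are interested in
\textbf{$\{\L\}$-graphs}, where each set is an \L, that is, a corner with one arm
pointing up and one arm pointing right. The two classes are linked by the
following result, which motivates the subject but is not used in our proofs.

\begin{theorem}[Middendorf and Pfeiffer~\cite{MP92}]\label{thm:stretch}
All $\{\L\}$-graphs belong to \SEG.
\end{theorem}

Allowing simple axis-parallel paths with at most $k$ bends leads to the
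\textbf{$B_k$-VPG-graphs} of Asinowski \textit{et al.}~\cite{ACGLLS12}. We call
such a path a \emph{staircase} if it only moves up and to the right.

Felsner, Knauer, Mertzios and Ueckerdt~\cite{FKMU16} proved four theorems that
place relatives of planar graphs in these classes. We regard two of them as the
main ones: the first, on planar $3$-trees, and the most intricate, on complements
of planar graphs. The purpose of this note is to simplify these two proofs.

\bigskip
\noindent\textbf{Our Results and Related Work.}\\
A \emph{$3$-tree} is obtained from a triangle by repeatedly joining a new vertex
to three pairwise adjacent old ones.

\begin{theorem}[\cite{FKMU16}]\label{thm:trees}
Planar $3$-trees are $\{\L\}$-graphs.
\end{theorem}

The original proof reserves a non-convex rectilinear polygon, the \emph{private
region}, for every inner face, and keeps all these regions disjoint. Reserved
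regions also appear in the work of Chalopin, Gon\c{c}alves and Ochem~\cite{CGO10}
and of Biedl and Derka~\cite{BD15}. Gon\c{c}alves, Isenmann and
Pennarun~\cite{GIP18} extended Theorem~\ref{thm:trees} to all planar graphs by a
longer argument, in which the regions are called anchors. We insert a vertex in
the same way as~\cite{FKMU16}, but need no system of disjoint regions. Instead we
complete the three subproblems one after the other, each in a rectangle, and keep
a single point free.

The \emph{line graph} of $G$ is the intersection graph of the edges of $G$.

\begin{theorem}[\cite{FKMU16}]\label{thm:line}
Line graphs of planar graphs are $\{\L\}$-graphs.
\end{theorem}

Here we follow the original construction. The only saving is that the paths added
in one step share a horizontal line and need not be ordered.

Kratochv\'{\i}l and Kub\v{e}na~\cite{KK98} asked whether complements of planar
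graphs lie in \SEG. As an approximation, it is shown in~\cite{FKMU16} that they
are $B_{17}$-\VPG-graphs. We know of no later proof or better bound.

\begin{theorem}\label{thm:coplanar}
The complement of any planar graph is an intersection graph of staircases with at
most $13$ bends each. In particular, it is a $B_{17}$-\VPG-graph.
\end{theorem}

From~\cite{FKMU16} we take the idea of applying the Four Color
Theorem~\cite{AH89} and treating the color classes in pairs. The proof given there
builds a gadget for each of the twelve ordered pairs, with detours governed by a
degeneracy order. It then connects the gadgets by a wiring diagram that has to
track, and sometimes reverse, the order of the paths in each class. We put six
blocks in a row and describe each path by a list of intervals. There are no detours
and no orders to track, and the verification only compares intervals. In place of
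degeneracy we use the classical Theorem~\ref{thm:grid} below.

A \emph{full subdivision} of $G$ replaces every edge by a path of length at least
two.

\begin{theorem}[\cite{FKMU16}]\label{thm:subdivision}
The following holds for each full subdivision $H$ of a graph $G$.
\begin{enumerate}[label=(\roman*)]
\item $H$ is an $\{\L\}$-graph, provided that $G$ is planar.
\item The complement of $H$ is a $B_2$-\VPG-graph.
\end{enumerate}
\end{theorem}

Again we keep the original constructions, with a small correction to the
coordinates in~(ii). Theorems~\ref{thm:trees}--\ref{thm:subdivision} are proved
independently of each other in
Sections~\ref{sec:trees}--\ref{sec:subdivision}, and
Section~\ref{sec:conclusions} collects some questions.

\bigskip
\noindent\textbf{Related Representations.}\\
The next result is due to Hartman, Newman and Ziv~\cite{HNZ91} and to
de~Fraysseix, Ossona de Mendez and Pach~\cite{FOP94}; see~\cite{CKU98} for a short
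proof.

\begin{theorem}[\cite{HNZ91,FOP94}]\label{thm:grid}
A planar bipartite graph with classes $A$ and $B$ has an intersection
representation by horizontal segments for $A$ and vertical segments for $B$.
\end{theorem}

After lengthening the segments slightly, any two that meet cross in their
interiors. Such a crossing is expressed by four inequalities, which is why the
associated posets have dimension at most four~\cite{Fel14,CFHW18}. It is also
known that a poset of dimension $k+1$ has a $B_k$-\VPG-representation of its
cocomparability graph~\cite{CGTW16,FKMU16}. A single block in
Section~\ref{sec:coplanar} combines these two known ideas. Our contribution there
is to show that six blocks can simply be concatenated.

As usual, paths may touch or overlap. For $\{\L\}$-graphs this makes no
difference, even if arms of length zero are allowed. Indeed, two \L's meet exactly
if their corners can be named $(x,y)$ and $(x',y')$ so that $(x',y)$ lies on the
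horizontal arm of the first and on the vertical arm of the second. Lengthen all
arms by a small $\delta>0$, sort the \L's by non-decreasing $x-y$, and translate
the $k$th by $(k\eta,-k\eta)$, where $0<\eta\ll\delta$. Disjoint pairs stay
disjoint, and every other pair now crosses properly.

\section{Proof of Theorem~\ref{thm:trees}}
\label{sec:trees}

\begin{proof}
We use the standard decomposition of a plane $3$-tree with at least four vertices:
some inner vertex is adjacent to all three outer vertices and splits the graph
into three plane $3$-trees. (A non-complete $3$-tree has two non-adjacent vertices
of degree three. So inner vertices of degree three can be deleted until only the
outer triangle is left. Take the last one deleted.)

A \emph{frame} of a closed axis-parallel rectangle $R$ consists of its top side,
its right side, and a \emph{chord}, that is, a segment cutting $R$ into two
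rectangles.

\begin{claim}
Let the outer vertices of a plane $3$-tree be represented, in any order, by the
three segments of a frame of $R$. Then the inner vertices can be represented by
\L's in $R$ that avoid the top right corner of $R$, such that each of them meets
exactly the \L's and frame segments of its neighbors.
\end{claim}

We use induction on the number of inner vertices. If there are none, there is
nothing to do. Swapping the two coordinates, or applying an increasing bijection
to one of them, preserves \L's, frames and top right corners. So we may assume
that $R=[0,4]^2$ and that the chord is horizontal at height $2$. Call the top
side $a$, the chord $b$ and the right side $c$, and identify vertices with their
paths.

Draw the inner vertex $v$ adjacent to $a,b,c$ as the \L{} with corner $(2,1)$ and
ends $(2,4)$ and $(4,1)$. For $0<\varepsilon<1$, each of the following rectangles
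meets three of the paths $a,b,c,v$ precisely in a frame and misses the fourth, see
Figure~\ref{fig:frames}.
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
 &\text{top}&\text{right}&\text{chord}\\ \hline
R_1=[0,2]\times[1,4] & a&v&b\\
R_2=[3,4]\times[0,2] & b&c&v\\
R_3=[2-\varepsilon,4]\times[4-\varepsilon,4] & a&c&v
\end{array}
\]
By induction, draw the vertices inside the triangle $abv$ in $R_1$ and those
inside $bcv$ in $R_2$. These finitely many \L's avoid $(2,4)$, the top right
corner of $R_1$. Hence they all miss $R_3$ if $\varepsilon$ is small enough. Fix
such an $\varepsilon$ and draw the vertices inside $acv$ in $R_3$, again by
induction. No two \L's from different subproblems meet. Moreover, none contains
$(4,4)$, since this point lies outside $R_1\cup R_2$ and is the top right corner
of $R_3$. The claim follows.

Finally, extend the segments $a,b,c$ to the \L's
\[
(-2,5),(-2,4),(4,4);\qquad (-1,4),(-1,2),(4,2);\qquad (4,4),(4,-1),(5,-1),
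\]
each listed by top end, corner and right end. These meet pairwise, and nothing
changes inside $R$.\qed
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (0,1) rectangle (2,4);
\fill[black!12] (3,0) rectangle (4,2);
\fill[black!28] (1.55,3.55) rectangle (4,4);
\draw[dotted] (0,4)--(0,0)--(4,0);
\draw[thick] (0,4) node[left]{$a$}--(4,4)--(4,0) node[right]{$c$};
\draw[thick] (0,2) node[left]{$b$}--(4,2);
\draw[ultra thick] (2,4)--(2,1) node[below]{$v$}--(4,1);
\node at (0.9,2.9){$R_1$};
\node at (3.5,0.5){$R_2$};
\node at (3,3.77){$R_3$};
\draw[fill=white] (2,4) circle (2.5pt);
\draw[fill=white] (4,4) circle (2.5pt);
\end{tikzpicture}
\caption{The three rectangles. The thickness of $R_3$ is chosen after $R_1$ has
been filled.}
\label{fig:frames}
\end{figure}

\section{Proof of Theorem~\ref{thm:line}}
\label{sec:line}

\begin{proof}
Deleting an edge amounts to deleting its \L, so it suffices to treat
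triangulations. These have a \emph{canonical ordering}~\cite{FPP90}. That is, the
vertices can be named $1,\dots,n$ so that there are paths
$C_2=(1,2),C_3,\dots,C_n$ with the following property. For $i\ge3$ the neighbors
of $i$ among $1,\dots,i-1$ form a subpath $w_1,\dots,w_k$ of $C_{i-1}$ with
$k\ge2$, and replacing this subpath by $w_1,i,w_k$ gives $C_i$.

After step $i$, the edges among $1,\dots,i$ will be represented in the half-plane
$y\ge-i$. The vertices $w$ of $C_i$ will own disjoint closed intervals $I_w$ of
positive length, ordered as on $C_i$. We require that the strip
$S_w=I_w\times(-\infty,-w]$ is crossed from side to side by the \L{} of each edge
at $w$ and meets no other \L. To start, take the \L{} with corner $(0,-2)$ and ends
$(0,-1)$ and $(4,-2)$, and let $I_1=[1,2]$ and $I_2=[3,4]$.

In step $i\ge3$, write $I_{w_k}=[\ell,r]$ and pick $\ell<p<q<s<r$. The \L{} of
$w_ji$ runs down the left side of $S_{w_j}$ from height $-w_j$ to height $-i$. It
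then runs right, to $x=q$ if $j<k$ and to $x=r$ if $j=k$. Among the old \L's it
meets exactly those of the edges at $w_j$, and all new \L's contain $(q,-i)$. To
restore the requirement, replace $I_{w_1}$ by its right half and set $I_i=[p,q]$
and $I_{w_k}=[s,r]$. The strips of the other vertices of $C_i$ lie to the left or
to the right of all new \L's.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:coplanar}}
\label{sec:coplanar}

\begin{proof}
The \emph{lower arc} and the \emph{upper arc} of an interval $[p,q]$ are the
one-bend paths from $(p,p)$ to $(q,q)$ through $(q,p)$ and through $(p,q)$,
respectively. A lower and an upper arc can meet only in a common endpoint. Say
that an interval lies \emph{inside} another if it is contained in its interior.
Two lower arcs, or two upper arcs, of $[p,q]$ and $[p',q']$ meet exactly if
$p\le p'\le q\le q'$ or $p'\le p\le q'\le q$. In other words:
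\begin{itemize}[leftmargin=2.2em]
\item[$(*)$] Two arcs on the same side are disjoint if and only if their intervals
are disjoint or one lies inside the other.
\end{itemize}
Given $m$ disjoint closed intervals, take their lower arcs together with the upper
arcs of the $m-1$ closed \emph{gaps} between them. Consecutive arcs join without a
bend, so the result is a staircase with $2m-1$ bends. Hence it suffices to assign
at most seven suitable intervals to every vertex.

Let $V_1,\dots,V_4$ be the classes of a proper $4$-coloring of the planar graph
$G$. We label six \emph{blocks} $(t,t+4)$ of the real line with the pairs of
colors.
\[
\begin{array}{l@{\quad}*{6}{@{\quad}c}}
\text{block}&(0,4)&(4,8)&(8,12)&(12,16)&(16,20)&(20,24)\\ \hline
\text{label}&1,2&2,4&2,3&1,3&3,4&1,4
\end{array}
\]
For the block $(t,t+4)$ with label $i,j$, where $i<j$, apply
Theorem~\ref{thm:grid} to $G[V_i\cup V_j]$. We take the segments in the open unit
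square, horizontal for $V_i$ and vertical for $V_j$, such that adjacent ones cross
in their interiors. A vertex $v$ with segment $[x_v,X_v]\times[y_v,Y_v]$ receives
the two intervals
\[
[\,t+y_v,\ t+1+Y_v\,]\qquad\text{and}\qquad[\,t+2+X_v,\ t+3+x_v\,].
\]
This gives every vertex six intervals. Each vertex of $V_4$ also receives
$[8,16]$. The intervals of a vertex $v$ are disjoint, and we let $P(v)$ be their
staircase, see Figure~\ref{fig:block}. We show that two staircases are disjoint
exactly if their vertices are adjacent in $G$.

Within a block, the two intervals of $u$ lie inside the corresponding intervals
of $v$ if and only if
\begin{equation}\label{eq:cross}
y_v<y_u,\qquad Y_u<Y_v,\qquad X_v<X_u,\qquad x_u<x_v .
\end{equation}

\smallskip
\noindent\textit{Suppose that $P(u)$ and $P(v)$ are disjoint.}
Choose a block $(t,t+4)$ whose label contains the colors of $u$ and $v$, which may
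be equal. There the first intervals of $u$ and $v$ both contain $t+1$, the
following gaps both contain $t+2$, and the second intervals both contain $t+3$.
By~$(*)$, in each of these three pairs one member lies inside the other. Say the
first interval of $u$ lies inside that of $v$. Then the gap of $u$ starts earlier
than that of $v$, so it ends later. Thus the second interval of $u$ starts later,
so it ends earlier. This is~\eqref{eq:cross}. Hence the segments of $u$ and $v$
share the point $(x_v,y_u)$, and $uv$ is an edge.

\smallskip
\noindent\textit{Suppose that $uv$ is an edge,} with $u\in V_i$, $v\in V_j$ and
$i<j$. In the block labeled $i,j$ the two segments cross, so~\eqref{eq:cross}
holds there. The intervals and gaps of $v$ lie in the range $(0,12)$, $(8,20)$ or
$(4,24)$, for $j=2,3,4$ respectively. By the table, every block in this range has
$j$ in its label, except that for $j=4$ two blocks lie inside the interval
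$[8,16]$ of $v$. Since $u\notin V_4$, it follows that each interval of $u$ lies
inside an interval of $v$ or is disjoint from the range. Therefore each gap of $v$
misses all intervals of $u$, so it lies inside a gap of $u$ or misses all gaps of
$u$. By~$(*)$, no arc of $P(u)$ meets an arc of $P(v)$ on the same side. As the
intervals of $u$ and $v$ have no common endpoint, $P(u)$ and $P(v)$ are
disjoint.\qed
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[dotted] (0,0)--(4,4);
\draw[very thick] (0.5,0.5)--(1.5,0.5)--(1.5,2.8)--(3.2,2.8)--(3.2,3.2);
\draw[very thick,gray] (0.2,0.2)--(1.8,0.2)--(1.8,2.5)--(3.5,2.5)--(3.5,3.5);
\node[left] at (1.5,2.2){$P(u)$};
\node[right] at (1.8,0.9){$P(v)$};
\begin{scope}[xshift=6cm]
\draw[dotted] (0,0)--(4,4);
\draw[very thick] (0.5,0.5)--(1.5,0.5)--(1.5,2.3)--(3.1,2.3)--(3.1,3.1);
\draw[very thick,gray] (0.2,0.2)--(1.8,0.2)--(1.8,2.5)--(3.5,2.5)--(3.5,3.5);
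\node[left] at (1.5,2.2){$P(u)$};
\node[right] at (1.8,0.9){$P(v)$};
\end{scope}
\end{tikzpicture}
\caption{One block. Left: the horizontal segment of $u$ crosses the vertical
segment of $v$, and the staircases are disjoint. Right: the segment of $u$ ends to
the left of that of $v$, and the staircases cross.}
\label{fig:block}
\end{figure}

Overlaps are easily avoided. Choose different coordinates for different segments,
and replace $[8,16]$ by $[8-\varepsilon_v,16+\varepsilon_v]$ with small distinct
$\varepsilon_v>0$. The same proof applies, and all intersections become proper
crossings.

\section{Proof of Theorem~\ref{thm:subdivision}}
\label{sec:subdivision}

\begin{proof}
(i) Apply Theorem~\ref{thm:grid} to the vertex-edge incidence graph of $G$, so
that each edge is a vertical segment crossing exactly two horizontal ones. If the
edge is subdivided $k$ times in $H$, cut its segment into $k$ closed pieces at
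points strictly between the two crossings. This represents $H$ by \L's with one
arm of length zero, which suffices by the last paragraph of
Section~\ref{sec:introduction}.

\smallskip
(ii) If an edge has three or more subdivision vertices, regard the second one as a
vertex of $G$. Repeating this, we may assume that each edge has one or two. Let
$v_1,\dots,v_n$ be the vertices of $G$, and write $Z(\ell,b,h,r)$ for the
staircase through $(\ell,b)$, $(\ell,h)$, $(r,h)$, $(r,n+1)$. Represent $v_k$ by
$Z(k,0,k,n+k)$. For $k<k'$ these paths meet at $(k',k)$.

For an edge $v_iv_j$ with $i<j$, put $\ell=j-\frac in$, $r=n+i-\frac12$ and
$\varepsilon=\frac1{2n}$. Represent a subdivision vertex of this edge by
\[
\begin{array}{l@{\quad}l}
Z(\ell,\,i+\frac12,\,j+\frac12,\,r)
 &\text{if it is adjacent in $H$ to $v_i$ and $v_j$,}\\[2pt]
Z(\ell,\,i+\frac12,\,j,\,r)
 &\text{if it is adjacent to $v_i$ but not to $v_j$,}\\[2pt]
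Z(\ell-\varepsilon,\,i,\,j+\frac12,\,r-\varepsilon)
 &\text{if it is adjacent to $v_j$ but not to $v_i$.}
\end{array}
\]
The last two paths are disjoint. All three have their left vertical in $j-1<x<j$
and their right vertical in $n+i-1<x<n+i$. So they meet the right vertical of
$v_k$ for $k<i$, its horizontal for $i<k<j$, and its left vertical for $k>j$. Only
the third meets $v_i$, and only the second meets $v_j$.

Now let $P$ and $P'$ belong to different edges $v_iv_j$ and $v_{i'}v_{j'}$, where
$i<j\le j'$ and $i'<j'$. If $j=j'$, say with $i'<i$, then $P'$ stays within the
$x$-range of the horizontal of $P$ and passes from below it to above
it.\footnote{This case is the reason for letting $\ell$ depend on $i$. With the
constant offsets in the arXiv version of~\cite{FKMU16}, two such paths can miss
each other, for example if $v_1v_3$ and $v_2v_3$ are both subdivided twice.}
If $i'<j<j'$, the left vertical of $P'$ crosses the horizontal of $P$. If
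$j\le i'$, the right vertical of $P$ crosses the horizontal of $P'$.\qed
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

We have reproved the four theorems of~\cite{FKMU16}, with simpler arguments for
planar $3$-trees and for complements of planar graphs. The proof of
Theorem~\ref{thm:coplanar} applies to every $4$-colored graph in which any two
classes have a representation as in Theorem~\ref{thm:grid}. The original proof
generalizes in another direction, to $4$-colorable graphs of bounded degeneracy,
and ours does not recover that extension.

We do not know the answers to the following questions.
\begin{enumerate}[label=(\roman*)]
\item What is the least $k$ such that all complements of planar graphs are
$B_k$-\VPG-graphs?
\item Can a constant bound be obtained without the Four Color Theorem?
\item Can the recursion of Section~\ref{sec:trees} replace the anchors
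of~\cite{GIP18} in the proof for arbitrary planar graphs?
\end{enumerate}

\end{document}
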